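\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Prioritised algorithms]{Limit theorems for prioritised algorithms and the degree-greedy independent set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree-greedy algorithm builds an independent set by repeatedly taking a vertex of least current degree and deleting it together with its neighbours. We prove a Law of Large Numbers for its output on $G(n,d/n)$ for every $d>0$, and on random graphs with given degrees under a third moment condition. On random $d$-regular graphs the limit is shown to have exactly $d-2$ phases, and the output to satisfy a Central Limit Theorem, for every $d\ge3$. In both $G(n,d/n)$ and the regular graph, the density found is $(\log d+O(1))/d$. The results rest on limit theorems for general processes driven by prioritised operations, which need no assumption on the number or the order of the phases.
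\end{abstract}

\maketitle

\section{Introduction}

The differential equation method \cite{W95,W99} describes a greedy algorithm on a random graph by following the numbers of vertices of various types. It requires the expected change in a step to depend smoothly on these numbers, and so does the corresponding Central Limit Theorem \cite{Sei}. Many heuristics, however, work with priorities. The operation performed then depends on whether certain counts are zero, and the drift is discontinuous exactly where the process spends its time.

The basic example is the \emph{degree-greedy} algorithm for independent sets. Its degree-blind counterpart is well understood \cite{McD,W95,BJL,BJM}. The degree-greedy algorithm itself was analysed on random cubic graphs by Frieze and Suen \cite{FS}. For random $d$-regular graphs, Wormald \cite{W95,W99} derived its differential equations phase by phase, and solved them numerically for a range of $d$. The way in which the phases succeed one another is read from the numerical solution, and we know of no proof covering all $d$. To avoid the complications of priorities, Wormald \cite{W03} later introduced deprioritised algorithms, which imitate the original by a prescribed random mixture of operations; see also \cite{HW}.

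For $G(n,d/n)$, the behaviour of the algorithm when $d<e$ follows from the work of Karp and Sipser \cite{KS,AFP}. Jonckheere and S\'aenz \cite{JS} treated other degree distributions for which essentially only vertices of degree at most one are selected. Recently Umar, Barbier, Jonckheere and S\'aenz \cite{UBJS} found the limit for a static variant, which ranks vertices by their original degrees, and left the dynamic algorithm open. In their simulations with large $d$, it attains about $0.64$ times the benchmark $2n(\log d)/d$.

Here we establish the limit for every $d$, and more generally for degree distributions with a third moment (Theorem \ref{T:greedy}). For regular graphs we determine the phases for all $d$ (Theorem \ref{T:phases}) and prove that the output is asymptotically normal (Theorem \ref{T:greedyCLT}). The limiting density is $(\log d+O(1))/d$ (Theorem \ref{T:large}), so the ratio just mentioned tends to $1/2$. The half-optimality theorem of Rahman and Vir\'ag \cite{RV} concerns the leading term and local algorithms, whereas the degree-greedy rule uses a global minimum. No new bound on the independence number is claimed; for small degrees, better algorithms are given in \cite{DZ,Cso}.

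Two observations are central. First, near any point of the limit path, all the priorities but one can be eliminated, and the remaining one is a one-dimensional reflection. Second, on regular graphs the degree distribution stays log-concave, and this prevents the minimum degree of the limit from ever increasing.

Section \ref{S:general} deals with general prioritised processes and Section \ref{S:greedy} with the degree-greedy algorithm. The corresponding proofs are collected in Appendices \ref{A:general} and \ref{A:greedy}.

\section{Prioritised population dynamics}\label{S:general}

\subsection{The model set-up}

A population consists of individuals of types $1,\dots,K$, lower types having priority. We also record $K'$ real counters, such as the size of the output. The state space is $E=\R_+^K\times\R^{K'}$, with the maximum norm. Let $\cD$ be a relatively open subset of $E$ on which $x_1+\dots+x_K>0$. The \emph{level} of $x\in\cD$ is
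$$\kappa(x)=\min\{j\le K: x_j>0\}.$$

For each $n$, let $(X^n(l))_{l\ge0}$ be an $E$-valued process adapted to a filtration $(\mathcal F^n_l)$, with increments $\Delta X^n(l)=X^n(l+1)-X^n(l)$. Put $x^n(t)=X^n(\lfloor nt\rfloor)/n$. In state $x$ the process performs operation $\kappa(x)$. The mean effect of operation $r$ is a vector field $f^r:\cD\to\R^{K+K'}$. We assume the following.
\begin{enumerate}
\item[(C0)] For each compact $\cC\subset\cD$ there is $B$ such that, whenever $x=X^n(l)/n\in\cC$,
$$|\Delta X^n(l)|\le B,\qquad \big|\E[\Delta X^n(l)\mid\mathcal F^n_l]-f^{\kappa(x)}(x)\big|\le B/n.$$
\item[(C1)] The fields $f^r$ are locally Lipschitz.
\item[(C2)] For all $r$ and all $j<K$, the function $g^r_j=f^r_j+\1_{r=j}$ is zero where $x_j=x_{j+1}=0$, and positive where $x_j=0<x_{j+1}$.
\item[(C3)] The initial state is deterministic, and $x^n(0)=x^0+o(n^{-1/2})$ with $x^0\in\cD$.
\end{enumerate}
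Condition (C2) expresses that operation $r$ consumes an individual of type $r$, and that type $j$ is produced from type $j+1$. It is modelled on the hypotheses in \cite{W03}.

A \emph{fluid solution} is a locally Lipschitz path $x$ in $\cD$, with measurable probability vectors $u(t)=(u_r(t))_{r\le K}$, such that for almost every $t$
\begin{equation}\label{E:fluid}
x'(t)=\sum_r u_r(t)f^r(x(t)),\qquad u_r(t)=0\ \text{ for } r>\kappa(x(t)).
\end{equation}

\begin{remark}
The weights are determined by the path. If $\kappa(x(t))=1$, then $u_1=1$. At almost every $t$ with $\kappa(x(t))=k\ge2$, the coordinates below $k$ have derivative zero. By (C2), this gives $u_j=0$ for $j<k-1$, and
$$u_{k-1}=\frac{\alpha}{\alpha-\beta},\qquad u_k=\frac{-\beta}{\alpha-\beta},\qquad\text{where }\ \alpha=f^k_{k-1}(x)>0,\quad \beta=f^{k-1}_{k-1}(x)\le0.$$
Thus \eqref{E:fluid} reduces to Wormald's equations on any interval of constant level.
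\end{remark}

\subsection{The limit theorems}

\subsubsection{Law of Large Numbers}

\begin{theorem}\label{T:LLN}
Under (C0)--(C3), there is a unique maximal fluid solution $(\bar x,\bar u)$ with $\bar x(0)=x^0$. It is defined on an interval $[0,T^*)$, and if $T^*<\infty$ it is contained in no compact subset of $\cD$. For every $T<T^*$ there are $C,c>0$ such that
$$\P\Big(\sup_{t\le T}|x^n(t)-\bar x(t)|>z/\sqrt n\Big)\le Ce^{-cz^2},\qquad 0\le z\le c\sqrt n.$$
\end{theorem}

The level is allowed to go up and down, and to change infinitely often. No transversality is required.

\subsubsection{Central Limit Theorem}

Let $Z^n=\sqrt n(x^n-\bar x)$. Two further conditions are needed.
\begin{enumerate}
\item[(A0)] The fields $f^r$ are continuously differentiable.
\item[(A1)] When $X^n(l)/n=x$, the conditional covariance matrix of $\Delta X^n(l)$ equals $\Sigma^{\kappa(x)}(x)+o(1)$, uniformly on compact sets, where each $\Sigma^r$ is continuous.
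\end{enumerate}
Call $\bar x$ \emph{regular} on $[0,T]$ if finitely many points cut $(0,T)$ into open intervals, the \emph{phases}, with the following properties. On each phase the level is a constant $k$ and $\bar u_k>0$ almost everywhere, and consecutive phases have different levels.

\begin{theorem}\label{T:CLT}
Assume (C0)--(C3), (A0) and (A1), and let $T<T^*$. The finite-dimensional distributions of $(Z^n(t))_{t\le T}$ converge to those of a process $Z$. This process is a deterministic function of a continuous centred Gaussian martingale $W$ with covariance $\int_0^t\sum_r\bar u_r\Sigma^r(\bar x)\dd s$. If $\bar x$ is regular on $[0,T]$, then $Z$, restricted to the phases, is centred Gaussian.
\end{theorem}

The process $Z$ is constructed piecewise from equation \eqref{E:linear} below.

\section{The degree-greedy algorithm on random graphs}\label{S:greedy}

\subsection{The model}

At each step the algorithm chooses uniformly a vertex of minimum degree in the remaining graph. It adds this vertex to the independent set, and deletes it and its neighbours. Let $I_n$ be the final size of the set. Isolated vertices are added as soon as they appear, without counting a step; this does not change $I_n$.

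The graph is uniform among the simple graphs on $n$ vertices with a given degree sequence. With $n_j$ denoting the number of vertices of degree $j$, we assume:
\begin{enumerate}
\item[(D)] $n_j/n\to p_j$ for each $j$, where $p_0<1$, and $\sum_jj^3n_j=O(n)$.
\end{enumerate}

Let $nx_j$, $j\ge1$, be the current number of vertices of degree $j$, and $ny$ the current size of the independent set. Write
$$N=\sum_jx_j,\qquad s=\sum_jjx_j,\qquad q_j=\frac{jx_j}{s},\qquad \nu=\sum_j(j-1)q_j.$$
Let $e_j$ be the unit vector of $x_j$, and $e_0$ that of $y$. Selecting a vertex of degree $r$ changes the counts, approximately in law, by
\begin{equation}\label{E:step}
\Delta^r=e_0-e_r+\sum_{l=1}^r\Big(-e_{J_l}+\sum_{h=1}^{J_l-1}\big(e_{J_{lh}-1}-e_{J_{lh}}\big)\Big),
\end{equation}
where the variables $J_l,J_{lh}$ are independent with law $q$. Taking $f^r=\E\Delta^r$ and $\bar r=\sum_rru_r$, we are led to
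\begin{equation}\label{E:greedy}
\begin{aligned}
x_j'&=-u_j+\bar r\big(\nu q_{j+1}-(1+\nu)q_j\big), & x_j(0)&=p_j,\\
y'&=1+\bar r\nu q_1, & y(0)&=p_0.
\end{aligned}
\end{equation}
As before, $u(t)$ is a probability vector that vanishes above the level $\kappa(x(t))$. Solutions are required to be non-negative, with $N>0$ and with $\sum_jj^3x_j$ locally bounded. Summation over $j$ gives
\begin{equation}\label{E:sums}
N'=-1-\bar r-\bar r\nu q_1,\qquad s'=-2\bar r(1+\nu).
\end{equation}

\subsection{Law of Large Numbers}

\begin{theorem}\label{T:greedy}
Under (D), the system \eqref{E:greedy} has a unique maximal solution. It is defined on a bounded interval $[0,T^*)$, and $N(t)\to0$ as $t\uparrow T^*$. With $\iota(p)=\lim_{t\uparrow T^*}y(t)$,
$$I_n/n\to\iota(p)\quad\text{in probability.}$$
The same holds for $G(n,d/n)$, for every $d>0$, with $p$ the Poisson distribution of mean $d$.
\end{theorem}

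\subsection{Regular graphs: phases and Central Limit Theorem}

Let $p=\delta_d$ and $\iota_d=\iota(\delta_d)$, and let $n\to\infty$ with $nd$ even.

\begin{theorem}\label{T:phases}
For every $d\ge3$ there are times $0=t_d<t_{d-1}<\dots<t_2=T^*$ such that, for $k=d-1,\dots,2$, the solution of \eqref{E:greedy} has level $k$ on $(t_{k+1},t_k)$. On that interval $x_k,\dots,x_d$, $u_{k-1}$ and $u_k$ are positive. In particular, the solution is regular on $[0,T]$ for every $T<T^*$.
\end{theorem}

\begin{theorem}\label{T:greedyCLT}
For every $d\ge3$ there is $\sigma_d>0$ such that, on the uniform random $d$-regular graph, $(I_n-\iota_dn)/\sqrt n$ converges in distribution to the normal law with mean zero and variance $\sigma_d^2$.
\end{theorem}

\subsection{Large degrees}

\begin{theorem}\label{T:large}
There is an absolute constant $C$ such that, if $d\ge2$ and $p$ is either $\delta_d$ or the Poisson distribution of mean $d$, then
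$$\frac{d\log d-d+1}{(d-1)^2}\le\iota(p)\le\frac{\log d+C}{d}.$$
\end{theorem}

In both models the independence ratio is $(2+o(1))(\log d)/d$ as $d\to\infty$ \cite{Fri,FL}. The algorithm therefore finds half of the optimum in this limit. The lower bound is obtained by adapting Shearer's argument \cite{She}. We do not determine whether $d\iota(p)-\log d$ converges, nor the fluctuations of $I_n$ on $G(n,d/n)$.

\appendix

\section{Proofs for Section \ref{S:general}}\label{A:general}

Throughout, $C$ and $c$ are positive constants that may change from line to line and do not depend on $n$.

\subsection{Reflected equations}

Fix an index $i\le K$, a set $Q\subset E$, a constant $B$, an interval $[t_0,t_1]$, and bounded Lipschitz fields $F,\Gamma$ on $Q$ with $\Gamma_i=1$. A \emph{reflected path with remainder $R$} is a c\`adl\`ag path $x$ in $Q$ such that
\begin{equation}\label{E:reflected}
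x(t)=x(t_0)+\int_{t_0}^tF(x)\dd s+\int_{t_0}^t\Gamma(x)\dd\ell+R(t).
\end{equation}
Here $\ell$ is absolutely continuous, $\ell(t_0)=0$, and $0\le\ell'\le B\1_{x_i=0}$ almost everywhere.

Let $(\bar x,\bar\ell)$ be a reflected path with zero remainder. Adjoin to the time axis an isolated point $\partial$, at which all functions are zero. Let $\Phi(t)$ be the set of maximisers of $\bar\ell-\bar x_i$ over $[t_0,t]\cup\{\partial\}$. By \eqref{E:Skorokhod} below, it consists of the $s\in[t_0,t]$ with $\bar x_i(s)=0$ and $\bar\ell(s)=\bar\ell(t)$, together with $\partial$ if $\bar\ell(t)=0$. The derivative of the reflection map used in (ii) is that of Mandelbaum and Massey \cite{MM}.

\begin{proposition}\label{P:reflect}
(i) Every reflected path satisfies
$$\sup|x-\bar x|+\sup|\ell-\bar\ell|\le C\big(|x(t_0)-\bar x(t_0)|+\sup|R|\big).$$
The constant depends only on $B$, on an upper bound for $t_1-t_0$, and on the bounds and Lipschitz constants of $F$ and $\Gamma$.

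(ii) Let $Q$ be a compact box, and let $F,\Gamma$ be continuously differentiable. Suppose that reflected paths $x^n$ satisfy $\sqrt n(x^n(t_0)-\bar x(t_0))\to z_0$, and that $\sqrt nR^n$ converges uniformly to a continuous function $R^\infty$. Then, for each $t$, $\sqrt n(x^n(t)-\bar x(t))$ converges to $Z(t)=\zeta(t)+\Gamma(\bar x(t))\lambda(t)$, where $(\zeta,\lambda)$ is the unique bounded solution of
\begin{equation}\label{E:linear}
\begin{aligned}
\zeta(t)&=z_0+\int_{t_0}^t\big(DF(\bar x)+\bar\ell'D\Gamma(\bar x)\big)Z\dd s-\int_{t_0}^t\lambda\dd\Gamma(\bar x)+R^\infty(t),\\
\lambda(t)&=\max_{s\in\Phi(t)}\big(-\zeta_i(s)\big).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Since $x_i\ge0$, and $\ell$ increases only when $x_i=0$, we have Skorokhod's formula
\begin{equation}\label{E:Skorokhod}
\ell(t)=\sup\big\{\ell(s)-x_i(s):s\in[t_0,t]\cup\{\partial\}\big\}.
\end{equation}
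Subtracting the two equations and integrating by parts,
\begin{multline}\label{E:difference}
x-\bar x-\Gamma(\bar x)(\ell-\bar\ell)=x(t_0)-\bar x(t_0)+R+\int\big(F(x)-F(\bar x)\big)\dd s\\
+\int\big(\Gamma(x)-\Gamma(\bar x)\big)\dd\ell-\int(\ell-\bar\ell)\dd\Gamma(\bar x).
\end{multline}
In coordinate $i$ the last two integrals vanish. With $\eta=|x(t_0)-\bar x(t_0)|+\sup|R|$, formula \eqref{E:Skorokhod} therefore gives $|\ell-\bar\ell|(t)\le\eta+C\int_{t_0}^t|x-\bar x|\dd s$. Insert this in \eqref{E:difference}. Both $\ell$ and $\Gamma(\bar x)$ are Lipschitz in time, so Gronwall's inequality yields (i).

For (ii), let $\zeta^n$ be $\sqrt n$ times the left side of \eqref{E:difference}, and let $\lambda^n=\sqrt n(\ell^n-\bar\ell)$. By (i), the functions $\zeta^n-\sqrt nR^n$ are bounded and uniformly Lipschitz. Along a subsequence, $\zeta^n$ thus converges uniformly to a continuous $\zeta$. Now \eqref{E:Skorokhod} reads
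$$\ell^n(t)=\sup_s\big\{\bar\ell(s)-\bar x_i(s)-n^{-1/2}\zeta^n_i(s)\big\}.$$
The near-maximisers approach $\Phi(t)$, so $\lambda^n(t)\to\lambda(t)$ for every $t$. Hence $\sqrt n(x^n-\bar x)\to Z$ boundedly and pointwise. The derivatives $(\ell^n)'$ are bounded and converge weakly to $\bar\ell'$. We may therefore pass to the limit in \eqref{E:difference}, which gives \eqref{E:linear}.

Two solutions of \eqref{E:linear} satisfy $|\lambda-\tilde\lambda|(t)\le\sup_{s\le t}|\zeta-\tilde\zeta|(s)$, and so coincide by Gronwall's inequality. Thus the whole sequence converges.
\end{proof}

\subsection{Stability of fluid solutions}\label{S:stability}

This part is deterministic and uses only (C1) and (C2). Let $\bar x$ be a fluid solution on $[0,T]$, and $\cC\subset\cD$ a compact neighbourhood of its range. A \emph{perturbed path} is a c\`adl\`ag path $x:[0,T')\to\cC$, $T'\le T$, with total variation bounded by a fixed constant, together with probability vectors $u(t)$ that vanish above $\kappa(x(t))$. Its \emph{noise} is
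$$M(t)=x(t)-x(0)-\int_0^tb\dd s,\qquad b=\sum_ru_rf^r(x).$$

\begin{proposition}\label{P:stable}
There are $C,\eta_0>0$ such that every perturbed path with $\eta:=|x(0)-\bar x(0)|+\sup|M|\le\eta_0$ satisfies $\sup|x-\bar x|\le C\eta$.
\end{proposition}

\begin{proof}
Fix $t_*\in[0,T]$, and put $x^*=\bar x(t_*)$ and $k=\kappa(x^*)$. Let $Q\subset\cD$ be a small box around $x^*$ in $E$, on which $x_k>0$. Let $U$ be a small interval, open in $[0,T]$ and containing $t_*$, on which $\bar x$ stays in the box of half the size. Consider a perturbed path that stays in $Q$ on $[t_0,t_1]\subset U$, and write
$$\eta'=|x(t_0)-\bar x(t_0)|+\sup|M|.$$
We show that it is a reflected path with remainder $O(\eta')$, for fields $F,\Gamma$ that depend only on $x^*$. In particular, $\bar x$ is one with zero remainder.

Only operations $r\le k$ occur in $Q$. If $k=1$, take $F=f^1$ and $\ell=0$. Suppose now that $k\ge2$, and put $i=k-1$.

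\smallskip\emph{Step 1: the types below $i$ are scarce.} Let $\chi=\sum_{j<i}x_j$. By (C1) and (C2),
\begin{equation}\label{E:g}
|g^r_j(x)|\le C(x_j+x_{j+1}),\qquad x\in Q,\ j<i.
\end{equation}
When $\chi>0$, only operations $r<i$ are used. If $Q$ is small enough, it follows that whenever $\chi>0$ on $(\sigma,t)$,
\begin{equation}\label{E:drain}
\chi(t)\le\chi(\sigma)-\tfrac12(t-\sigma)+K|M(t)-M(\sigma)|.
\end{equation}
Take the least such $\sigma\in[t_0,t]$. Either $\sigma=t_0$, or $\chi(\sigma)$ is at most $K$ times the jump of $M$ at $\sigma$. Hence $\sup\chi\le\chi(t_0)+C\sup|M|$.

For the fluid solution, this shows that $\bar\chi$ stays at zero once it is there. Suppose that $\bar\chi>0$ throughout an interval $(t_*-\varepsilon,t_*)$. Then only operations $r<i$ are used on it. These have $f^r_i>0$ near $x^*$ by (C2), so $\bar x_i$ increases strictly just before $t_*$. This contradicts $\bar x_i(t_*)=0$. After shrinking $U$, we therefore have $\bar\chi=0$ on $U$, and consequently $\sup\chi\le C\eta'$.

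For $j<i-1$, the equation for $x_j$ and \eqref{E:g} give
\begin{equation}\label{E:rare}
\int_{t_0}^tu_j\dd s=M_j(t)-M_j(t_0)+O(\sup\chi)=O(\eta').
\end{equation}

\smallskip\emph{Step 2: eliminating operation $i-1$.} Define
$$P=\frac{f^{i-1}-f^i}{f^{i-1}_{i-1}-f^i_{i-1}},\qquad \Pi v=v-v_{i-1}P,\qquad F=\Pi f^i,\qquad H=\Pi(f^k-f^i).$$
The denominator equals $-1$ at $x^*$. If $i=1$, let $\Pi$ be the identity and omit all terms containing $P$. Since $\Pi(f^{i-1}-f^i)=0$,
$$b=F+u_kH+b_{i-1}P+\sum_{j<i-1}u_j\Pi(f^j-f^i).$$
Therefore
\begin{gather}
x(t)=x(t_0)+\int_{t_0}^t(F+u_kH)(x)\dd s+R_0(t),\label{E:reduced}\\
R_0(t)=M(t)-M(t_0)+\int_{t_0}^tP(x)\dd(x_{i-1}-M_{i-1})+\sum_{j<i-1}\int_{t_0}^tu_j\Pi(f^j-f^i)\dd s.\label{E:R}
\end{gather}
The integrator $x_{i-1}-M_{i-1}$ is continuous and $O(\eta')$, and $P(x)$ has bounded variation. Integration by parts and \eqref{E:rare} give $\sup|R_0|\le C\eta'$.

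\smallskip\emph{Step 3: the remaining priority.} Put $\alpha=f^k_i(x^*)>0$ and $\beta=f^i_i(x^*)$. At $x^*$ we have $f^i_{i-1}=f^k_{i-1}=0$, so that $F_i=\beta$ and $H_i=\alpha-\beta$ there.

If $\beta\le0$, then $H_i>0$ on a small box. Equation \eqref{E:reduced} is then \eqref{E:reflected} with $\Gamma=H/H_i$, $\ell'=u_kH_i(x)$ and $R=R_0$.

If $\beta>0$, then $F_i+u_kH_i\ge c$ on a small box. Operation $k$ requires $x_i(t)=0$, and hence
\begin{equation}\label{E:super}
c(t-t_0)\le|R_0(t)|.
\end{equation}
Thus $\int u_k\dd s=O(\eta')$, and \eqref{E:reflected} holds with $\ell=0$ and $R=R_0+\int u_kH\dd s$.

\smallskip\emph{Step 4: conclusion.} By compactness, $[0,T]$ has a finite partition in which each closed piece lies in one of the intervals $U$. On each piece, Proposition \ref{P:reflect}(i) gives $|x-\bar x|\le C\eta'$ until $x$ leaves $Q$. The jumps of $x$ are at most $2\sup|M|$, so it cannot leave if $\eta'$ is small. Induction over the pieces completes the proof.
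\end{proof}

The integrals $\int_0^tu_r\dd s$ can be added to the counters without affecting (C1) or (C2). The same estimate therefore holds for them.

\subsection{Proof of Theorem \ref{T:LLN}}

Uniqueness is Proposition \ref{P:stable} with $\eta=0$.

Fix $T$ and a compact neighbourhood $\cC\subset\cD$ of $x^0$, and stop $x^n$ when it leaves $\cC$. Put $u^n_r=\1_{r=\kappa(x^n)}$. By (C0), the total variation of $x^n$ is bounded. Its noise $M^n$ is, up to $O(1/n)$, a martingale with $O(n)$ increments, each of size $O(1/n)$. The maximal Azuma--Hoeffding inequality gives
\begin{equation}\label{E:Azuma}
\P\big(\sup|M^n|>z/\sqrt n\big)\le Ce^{-cz^2}.
\end{equation}

For each large $n$, choose an outcome with $\sup|M^n|\le n^{-1/4}$. Along a subsequence, the stopping times converge, the paths converge uniformly, and the $u^n$ converge weakly. If $x_j>0$ on a closed interval in the limit, then $u^n_r=0$ there for all $r>j$ and all large $n$. So the limit is a fluid solution, up to time $T$ or until it reaches the relative boundary of $\cC$. Letting $T$ and $\cC$ increase gives the maximal solution.

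The tail bound follows from \eqref{E:Azuma}, (C3) and Proposition \ref{P:stable}. The latter also shows that a process with small noise does not leave a compact neighbourhood of $\bar x([0,T])$ by time $T$.\qed

\subsection{Proof of Theorem \ref{T:CLT}}

We know that $x^n\to\bar x$ and $\int u^n\dd s\to\int\bar u\dd s$, uniformly in probability. By (A1) and the martingale Central Limit Theorem \cite[Theorem 7.1.4]{EK}, $\sqrt nM^n$ converges in distribution to $W$. Using the Skorokhod representation, assume that the convergence is uniform almost surely.

We proceed by induction over the pieces $[t_0,t_1]$ in the proof of Proposition \ref{P:stable}. By Proposition \ref{P:reflect}(ii), it suffices to show that $\sqrt nR^n$ converges uniformly to a continuous function that is linear in $W$. This is clear when $k=1$, so let $k\ge2$.

First, $\sup\chi^n=o(n^{-1/2})$ on the piece. If $t_0>0$, apply \eqref{E:drain} on an interval in $U$ that starts slightly before $t_0$. Since $\chi^n$ and $M^n$ are $O(n^{-1/2})$, we get $t-\sigma=O(n^{-1/2})$. Thus $\sigma$ is not the starting point, and both $\chi^n(\sigma)$ and $M^n(t)-M^n(\sigma)$ are $o(n^{-1/2})$ by the continuity of $W$. If $t_0=0$, the same argument applies, with (C3) covering the case $\sigma=0$.

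Next, \eqref{E:rare} gives $\sqrt n\int_{t_0}^tu^n_j\dd s\to W_j(t)-W_j(t_0)$ for $j<i-1$. This limit is a non-decreasing continuous martingale, hence zero. The functions $P(x^n)$ converge uniformly and have bounded variation. Integrating by parts in \eqref{E:R}, we obtain, uniformly in $t$,
$$\sqrt nR^n_0(t)\to R^\infty(t)=\int_{t_0}^t\Pi(\bar x)\dd W.$$
When $\beta>0$, the times satisfying \eqref{E:super} are within $O(n^{-1/2})$ of $t_0$. As $R^\infty$ is continuous and vanishes at $t_0$, they are in fact within $o(n^{-1/2})$. So $\sqrt nR^n\to R^\infty$ in this case too. This proves the convergence.

Suppose that $\bar x$ is regular, and choose the interior points of the partition inside phases. On pieces where we took $\ell=0$, we have $\lambda=0$. On the other pieces the level is $k$ or $k-1$. The function $\bar\ell$ increases strictly on phases of level $k$, and is constant on phases of level $k-1$. Let $t>t_0$ lie in a phase.
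\begin{itemize}
\item If the level is $k$, then $\Phi(t)=\{t\}$.
\item If the level is $k-1$ and the phase began at a time $s>t_0$, then the previous level was $k$, and $\Phi(t)=\{s\}$.
\item Otherwise $\Phi(t)\subset\{\partial,0\}$, and $\lambda(t)=0$ because $\zeta(0)=0$.
\end{itemize}
Thus \eqref{E:linear} is linear, and on the phases $Z(t)$ is a continuous linear function of $W$.\qed

\section{Proofs for Section \ref{S:greedy}}\label{A:greedy}

\subsection{A change of time and an alternative representation}

Given a solution of \eqref{E:greedy}, define a new time $\tau$ by $\mathrm d\tau=(\bar r/s)\dd t$. A similar clock is used for the degree-blind algorithm in \cite{BJL}. A dot denotes differentiation in $\tau$. With the probability vector $w_j=ju_j/\bar r$ and the selection rates $v_j=sw_j/j$,
\begin{gather}
\dot x_j=\nu(j+1)x_{j+1}-(1+\nu)jx_j-v_j,\qquad \dot y=\sum_jv_j+\nu x_1,\label{E:tau}\\
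\dot q_j=(2-j)(1+\nu)q_j+\nu jq_{j+1}-w_j,\qquad \dot s=-2(1+\nu)s.\label{E:q}
\end{gather}
Conversely, consider a solution of \eqref{E:q} in the probability vectors on $\{1,\dots,d\}$, with $w$ a probability vector vanishing above the level. Undoing the change of time gives a solution of \eqref{E:greedy}.

Define $a$ and $b$ by
\begin{equation}\label{E:ab}
\dot a=-(1+\nu)a,\qquad \dot b=\nu a,\qquad a(0)=1,\quad b(0)=0.
\end{equation}
Then $a,b\ge0$ and $a+b\le1$. Put
$$\psi_j(a,b)=\sum_{i\ge j}p_i\binom ija^jb^{i-j}.$$
The next proof moves the test function along characteristics, as is done in \cite{FHJK} to obtain uniqueness for age-structured populations.

\begin{proposition}\label{P:represent}
We have $x_j\le\psi_j(a,b)$ for all $j\ge1$. Equality holds at time $\tau$ if $v_i=0$ on $[0,\tau]$ for all $i\ge j$.
\end{proposition}

\begin{proof}
Fix $\tau$ and $j$. For $\sigma\le\tau$, let $\varphi_i(\sigma)$ be the coefficient of $z^j$ in $\Theta(\sigma)^i$, where
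$$\Theta(\sigma)=\frac{a(\tau)z+b(\tau)-b(\sigma)}{a(\sigma)}.$$
Then $0\le\varphi_i\le1$, $\varphi_i=0$ for $i<j$, and $\varphi_i(\tau)=\1_{i=j}$. From $\dot\Theta=(1+\nu)\Theta-\nu$ we get $\dot\varphi_i=i(1+\nu)\varphi_i-i\nu\varphi_{i-1}$. By \eqref{E:tau}, the derivative of $\sum_i\varphi_ix_i$ is $-\sum_i\varphi_iv_i$; the moment bound justifies termwise differentiation. Hence $x_j(\tau)=\psi_j-\int_0^\tau\sum_i\varphi_iv_i\dd\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{T:greedy}}

\subsubsection{Uniqueness}

Take two solutions on a compact time interval, and an integer $K$ exceeding $s/N$ for both. The level is at most $s/N$, so $x_j=\psi_j(a,b)$ for $j>K$. Substituting this gives a closed system of the form \eqref{E:fluid} for $(x_1,\dots,x_K;a,b,y)$.

Let $G$ be the generating function of $p$. Then $\sum_jj\psi_j=aG'(a+b)$ and $\sum_jj(j-1)\psi_j=a^2G''(a+b)$. Since $p$ has a third moment, these sums and each $\psi_j$ are Lipschitz on the triangle $\{a,b\ge0,\ a+b\le1\}$. Extend them to $\R^2$ by projecting onto the triangle. Then (C1) holds on $\{x_1+\dots+x_K>0\}$.

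When $x_j=0$ we have $g^r_j=r\nu q_{j+1}$, and $\nu>0$ if $x_{j+1}>0$. So (C2) holds as well. By Proposition \ref{P:stable}, the two solutions coincide.

\subsubsection{Tightness and identification of the limit}

Work in the configuration model, where half-edges are paired uniformly. A selected vertex is accepted even if it has a loop. When the sum of the squared degrees is of the order of the sum of the degrees, the multigraph is simple with probability bounded away from zero \cite{Jan}. So it suffices to prove the convergence in this model. Given the past, the remaining half-edges are again paired uniformly.

Fix $0<\varepsilon<1-p_0$, and stop when at most $\varepsilon n$ vertices of positive degree remain. This takes at most $n/2$ steps. Degrees only decrease, so $\sum_jj^3x^n_j\le C$ throughout. Before stopping, the selected degree $r$ is at most $C/\varepsilon$, and the second moment of $q$ is bounded. The increments in a step are bounded by a constant times the sum of the degrees of the neighbours. Hence they have bounded conditional second moments, as does $\Delta^r$.

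For fixed $L$, we can couple a step with \eqref{E:step} so that they agree, except on an event of probability $O_L(1/n)$ or if a degree above $L$ is met. The latter has probability tending to zero as $L\to\infty$, uniformly in $n$. By the Cauchy--Schwarz inequality, the conditional mean increment is $f^r(x^n)+o(1)$, uniformly.

By Doob's inequality, the noise in each coordinate tends to zero uniformly in probability. The drifts are bounded. So the stopped paths, the integrals of $u^n$ and the stopping times are jointly tight, with continuous limit paths. The bound on the third moment lets $N$, $s$ and $\nu$ pass to the limit. The priority constraint passes to the limit as in the proof of Theorem \ref{T:LLN}.

Every limit point is therefore a solution of \eqref{E:greedy} up to the time $T_\varepsilon$ at which $N=\varepsilon$. This time is unique, because $N'\le-2$ by \eqref{E:sums}. We have thus shown existence, and by uniqueness the output at the stopping time, divided by $n$, converges to $y(T_\varepsilon)$. At most $\varepsilon n$ vertices are added afterwards. Now let $\varepsilon\to0$.

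Given its degrees, $G(n,d/n)$ is uniform. Its empirical degree distribution and third moment converge in probability to those of the Poisson law. The last assertion follows by conditioning along almost surely convergent subsequences.\qed

\subsection{Proof of Theorem \ref{T:phases}}

Let $\rho=\sum_{j=3}^dd^jq_j$. For any solution with degrees at most $d$, \eqref{E:q} gives
\begin{equation}\label{E:rho}
\dot\rho\le-(1+\nu)\rho+\nu\rho=-\rho.
\end{equation}

\subsubsection{A monotone quantity}

Let $J$ have a log-concave law $(P_j)$ with support $\{k,\dots,d-1\}$, where $1\le k\le d-2$, and with mean $\mu$. Then
\begin{equation}\label{E:logconcave}
\frac{P_{k+1}}{P_k}\ge1-P_k,\qquad P_k(\mu-k+1)<1,\qquad \Var J<(\mu-k)(\mu-k+1).
\end{equation}
These classical inequalities follow from the monotonicity of the hazard rate of $Y=J-k$. The first compares the hazard rates at $0$ and $1$. The second compares $Y$ with the geometric law of hazard rate $P_k$. For the third, $\E[Y-i\mid Y\ge i]\le\E Y$, strictly at the top of the support, so
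$$\tfrac12\E[Y(Y-1)]=\sum_{i\ge1}\E(Y-i)^+<(\E Y)^2.$$

For $1\le k\le d-1$, let $P_j$ be proportional to $q_{j+1}$, $k\le j\le d-1$. Let $\mu$ be the mean of this law, and put $\Lambda_k=P_k\mu$.

\begin{proposition}\label{P:monotone}
Let $1\le k\le d-2$. Suppose that $q_{k+1},\dots,q_d$ are positive, log-concave, and satisfy \eqref{E:q} with $w_{k+1}=\dots=w_d=0$ and $\nu\ge0$. Then $\dot\Lambda_k>0$.
\end{proposition}

\begin{proof}
The logarithmic derivative of $q_{j+1}$ is
$$\gamma_j=(1-j)(1+\nu)+\nu\theta_j,\qquad \theta_j=(j+1)P_{j+1}/P_j,$$
with $P_d=0$. That of $\Lambda_k$ is $\gamma_k-2\E\gamma_J+\E[J\gamma_J]/\mu$. Now $\E\theta_J=\mu-kP_k$ and $\E[J\theta_J]=\E[J(J-1)]-k(k-1)P_k$. Substituting,
$$\frac{\dot\Lambda_k}{\Lambda_k}=\Big(\mu-k-\frac{\Var J}{\mu}\Big)+\nu\Big((k+1)\Big(\frac{P_{k+1}}{P_k}-1\Big)+2kP_k-\frac{k(k-1)P_k}{\mu}\Big).$$
The first bracket is positive, by the third inequality in \eqref{E:logconcave} and $k\ge1$. By the first inequality, the second bracket is at least $P_k(k-1)(1-k/\mu)\ge0$.
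\end{proof}

\subsubsection{Construction of the phases}

By uniqueness, it is enough to construct a solution with the stated properties. Put $m_k=(k-1)\nu q_k$. Let $(S_k)$ denote \eqref{E:q} with
$$q_j=0\ \ (j<k),\qquad w_{k-1}=m_k,\qquad w_k=1-m_k,$$
and with all other $w_j$ equal to zero. This is a smooth system that preserves $\sum_jq_j=1$. It yields a fluid solution as long as $q$ is non-negative and $m_k\le1$.

Suppose inductively that, at some time $\tau_0$ and for some $k\ge2$,
\begin{itemize}
\item $q$ has support $\{k+1,\dots,d\}$,
\item the sequence $c_j=(j-1)!\,q_j$ is log-concave, and
\item $m_{k+1}\ge1$.
\end{itemize}
This holds at time zero with $k=d-1$. Run $(S_k)$ from $\tau_0$ until $m_k$ reaches $1$.

We have $\dot c_j=(2-j)(1+\nu)c_j+\nu c_{j+1}-(j-1)!\,w_j$. Without the last term, and with the same function $\nu$, the solution is
$$\tilde c_j=a^{j-2}\sum_{i\ge j}c_i(\tau_0)\frac{b^{i-j}}{(i-j)!},$$
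where \eqref{E:ab} is restarted at $\tau_0$. The convolution of log-concave sequences without internal zeros is log-concave \cite{Hog}. So $\tilde c$ is log-concave, and $\tilde c_j>0$ for $k<j\le d$. Moreover, $c_j=\tilde c_j$ for $j>k$, and $c_k\le\tilde c_k$. Multiplication by $1/(j-1)!$ preserves log-concavity, so $(q_j)_{j>k}$ is log-concave.

It follows that $k\Lambda_k>1$ for $\tau>\tau_0$. Indeed, if $k=d-1$, then $k\Lambda_k=k^2$. If $k<d-1$, then $k\Lambda_k(\tau_0)=m_{k+1}(\tau_0)\ge1$, and Proposition \ref{P:monotone} applies.

Inserting $q_{k+1}=(1-q_k)P_k$ and $\nu=(k-1)q_k+(1-q_k)\mu$ in the equation for $q_k$, we find
$$\dot q_k=k\Lambda_k-1+h(\tau)q_k$$
for a continuous function $h$. Hence $q_k>0$ for $\tau>\tau_0$. The solution thus stays in the simplex and has level $k$ until $m_k=1$. Since $c_k\le\tilde c_k$, the sequence $(c_j)_{j\ge k}$ is log-concave throughout.

If $k\ge3$, then $\rho\ge1$ at level $k$. By \eqref{E:rho}, $m_k$ must reach $1$ in finite time, and the inductive hypothesis then holds for $k-1$. If $k=2$, apply the second inequality in \eqref{E:logconcave} to the law $P_j=q_{j+1}$, $j\ge1$. It gives $m_2=\nu q_2<1$, so this phase lasts until $\tau=\infty$, that is, until $s=0$.\qed

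\begin{remark}
For $d=3$ the equations give $\dot q_3=-(2+q_3)q_3$, $s=3q_3^2$ and $w_2=q_3^2$. Hence
$$\iota_3=3\int_0^1\frac{z(1-z^2/2)}{2+z}\dd z=6\log\frac32-2,$$
which is the value found in \cite{FS}.
\end{remark}

\subsection{Proof of Theorem \ref{T:greedyCLT}}

\subsubsection{The transition law}

Here we work with simple graphs directly. Given the past, the remaining graph is uniform among the simple graphs with its degree sequence. Let $S$ be the sum of its degrees. When the degrees are bounded by $d$, the configuration model is simple with probability $\exp(-\nu/2-\nu^2/4+O(1/S))$ as $S\to\infty$ \cite{McK}.

The probability of a given outcome of a step equals its probability in the configuration model, multiplied by the ratio of the probabilities of simplicity after and before the step. This ratio is $1+O(1/S)$, because $\nu$ changes by $O(1/S)$. So the law of a step is within $O(1/S)$ of that of \eqref{E:step} in total variation. All the hypotheses of Section \ref{S:general} therefore hold with $K=d$.

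Theorem \ref{T:CLT} does not reach $T^*$, where the fields are singular. We treat the end of the process separately.

\subsubsection{The end of the process}

For $x\in\R_+^d\setminus\{0\}$, let $V(x)$ be the total increase of $y$ along the fluid solution from $x$, and let $V(0)=0$. Then $V$ is homogeneous of degree one, $0\le V\le N$, and $y+V(x)$ is constant along solutions. The convex cones $\cK=\{\rho\le1\}$ and $\cK'=\{\rho\le1/2\}$ are invariant by \eqref{E:rho}. On $\cK$ the level is $1$ or $2$.

\begin{proposition}\label{P:V}
The function $V$ is Lipschitz on $\cK$. Its restriction to the face $\{x_1=0\}$ is differentiable at $\bar x(t)$, for every $t$ in the last phase with $\rho(\bar x(t))<1$.
\end{proposition}

\begin{proof}
Put $L(\tau)=\int_0^\tau w_2\dd\sigma\le\tau$. On $\cK$, \eqref{E:q} gives
$$\dot q_1=\sum_{j\ge3}(j-2-\nu)q_j+\dot L,\qquad \nu=1-q_1+\sum_{j\ge3}(j-2)q_j,$$
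and $L$ increases only when $q_1=0$. Also $\dot y=s(1+\nu q_1-\dot L/2)$. Integrating by parts,
\begin{equation}\label{E:V}
V=\int_0^\infty s\big(1+\nu q_1-(1+\nu)L\big)\dd\tau.
\end{equation}

By homogeneity, it suffices to compare two solutions with $s(0)=\tilde s(0)=1$. Let $\eta=|q(0)-\tilde q(0)|$ and $\delta=\sum_{j\ge3}d^j|q_j-\tilde q_j|$. As in \eqref{E:rho}, and because $\tilde\rho\le e^{-\tau}$, we have $\dot\delta\le-\delta+Ce^{-\tau}|\nu-\tilde\nu|$ almost everywhere. Hence
$$\delta(\tau)+\int_0^\tau\delta\dd\sigma\le C\eta+C\int_0^\tau e^{-\sigma}|\nu-\tilde\nu|\dd\sigma.$$
By Skorokhod's formula, a bound of the same form holds for $|L-\tilde L|$ and $|q_1-\tilde q_1|$, and so for $|\nu-\tilde\nu|$. Gronwall's inequality shows that all these differences are at most $C\eta$, uniformly in $\tau$.

Consequently $|s-\tilde s|\le C\tau e^{-2\tau}\eta$, while $s\le e^{-2\tau}$. So \eqref{E:V} is Lipschitz, and the Lipschitz constant of the integral over $[\tau_1,\infty)$ tends to zero as $\tau_1\to\infty$.

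Fix $\tau_1$. Since $m_2<1$ in the last phase, solutions that start on the face close to $\bar x(t)$ follow the smooth system $(S_2)$ up to time $\tau_1$. The integral over $[0,\tau_1]$ is therefore smooth on the face near $\bar x(t)$. Letting $\tau_1\to\infty$ gives differentiability.
\end{proof}

\begin{proposition}\label{P:end}
Let $I(X)$ be the output on a uniform simple graph with degree counts $X\in\cK'$, no isolated vertices, and degree sum $S$. Then $\E|I(X)-V(X)|\le C\sqrt S$.
\end{proposition}

\begin{proof}
Scale time and space by $S$, and run $\lfloor\theta S\rfloor$ steps. The increments are bounded. So, for a small constant $\theta>0$, both the process and the fluid solution from $X/S$ stay in $Q=\{x\in\cK:1/2\le s\le1\}$.

On the face $\{x_1=0\}$ we have $(f^2-f^1)_1=1+\nu q_2\ge1$. Extend $(f^2-f^1)/(f^2-f^1)_1$ from the face to a Lipschitz field $\Gamma$ on $Q$ with $\Gamma_1=1$. Both paths, with the counter $y$ included, are reflected paths for $i=1$, $F=f^1$ and this $\Gamma$. By Proposition \ref{P:reflect}(i) and \eqref{E:Azuma}, their unscaled endpoints differ by more than $z\sqrt S$ with probability at most $Ce^{-cz^2}$, uniformly in $X$.

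For large $S$, the fluid endpoint has $\rho\le e^{-\theta/2}/2$. So the random endpoint lies in $\cK'$ except with probability $Ce^{-cS}$. Its degree sum is at most $(1-\theta)S$. Let $\mathcal E(S)$ be the supremum of $\E|I(X)-V(X)|$ over $X\in\cK'$ with degree sum at most $S$. The Markov property, the Lipschitz property of $V$ and the bound $|I-V|\le S$ give
$$\mathcal E(S)\le C\sqrt S+\mathcal E\big((1-\theta)S\big).$$
Iterating this inequality proves the claim.
\end{proof}

\subsubsection{Convergence}

Take $T$ in the last phase with $\rho(\bar x(T))<1/2$. By Theorems \ref{T:CLT} and \ref{T:phases}, $Z(T)$ is centred Gaussian. In this phase \eqref{E:linear} holds with $i=1$ and $\Phi(t)=\{t\}$, so $Z_1(T)=0$. Let $\vartheta(t)$ be the gradient of $y+V$ along the face at $\bar x(t)$. By Proposition \ref{P:V},
$$\sqrt n\big(y^n(T)+V(x^n(T))-\iota_d\big)\to\xi_T:=\vartheta(T)\cdot Z(T)\quad\text{in distribution.}$$

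With probability tending to one, $x^n(T)\in\cK'$ and $s(x^n(T))\le2s(\bar x(T))$. On this event, Proposition \ref{P:end} shows that the left side differs from $(I_n-\iota_dn)/\sqrt n$ by at most $Cs(\bar x(T))^{1/2}$ in conditional mean. This bound tends to zero as $T\uparrow T^*$. So the laws of $\xi_T$ are Cauchy in the bounded Lipschitz metric, and $(I_n-\iota_dn)/\sqrt n$ converges to their limit. The limit is centred normal, with variance $\sigma_d^2=\lim_{T\uparrow T^*}\Var\xi_T$.

\subsubsection{Positivity of the variance}

In the last phase $\lambda=-\zeta_1$, and \eqref{E:linear} becomes
$$\mathrm dZ=\big(\mathrm{Id}-\Gamma(\bar x)e_1^{\top}\big)\Big[\big(DF(\bar x)+\bar\ell'D\Gamma(\bar x)\big)Z\dd t+\mathrm dW\Big],$$
where $\Gamma$ is proportional to $f^2-f^1$. Without the noise, this equation describes the derivative of the fluid flow along the face, by Proposition \ref{P:reflect}(ii). That flow preserves $y+V$. Define the missing coordinate $\vartheta_1(t)$ by $\vartheta\cdot(f^2-f^1)=0$. Variation of constants gives $\xi_{T'}=\xi_T+\int_T^{T'}\vartheta\cdot\mathrm dW$ for $T<T'<T^*$. As $W$ has independent increments,
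$$\sigma_d^2\ge\int_T^{T'}\bar u_1\Var(\vartheta\cdot\Delta^1)\dd t.$$

Since $\bar u_1>0$, it remains to show that $\Var(\vartheta\cdot\Delta^1)>0$. We have $\vartheta_0=1$ and $\vartheta\cdot\bar x'=0$, and therefore $\vartheta\cdot f^1=\vartheta\cdot f^2=0$. If the variance vanished, then $\vartheta\cdot\Delta^1=0$ for every outcome of \eqref{E:step} with degrees in $\{2,\dots,d\}$.

The outcomes with $J_1=2$ give $1-\vartheta_1-\vartheta_2+\vartheta_{j-1}-\vartheta_j=0$ for $2\le j\le d$. So $\vartheta_2=1/2$, and $\gamma=\vartheta_{j-1}-\vartheta_j$ does not depend on $j$. The outcomes with $J_1=3$ give $1-\vartheta_1-\vartheta_3+2\gamma=0$, so $\gamma=0$. Thus $\vartheta_1=\dots=\vartheta_d=1/2$. But then $\vartheta\cdot f^2=1-3/2\ne0$, a contradiction.\qed

\subsection{Proof of Theorem \ref{T:large}}

\subsubsection{The upper bound}

We may assume that $d$ is large; all constants here are absolute. In Proposition \ref{P:represent} we have $\psi_j=A\pi_j$, where $A=G(a+b)$ and $\pi$ is a probability law with mean $D$. In the Poisson case, $\pi$ is Poisson and $D=ad$. In the regular case, $\pi$ is binomial with $d$ trials and $D=ad/(a+b)$. In both cases $A(0)=1$, $D(0)=d$, and
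$$\dot A=-DA,\qquad -(1+\nu)D\le\dot D\le0.$$
By Chernoff's bound, there is $D_0\ge8$ such that
\begin{equation}\label{E:Chernoff}
\sum_{|j-D|\ge D^{2/3}-1}(1+j^2)\pi_j\le D^{-5}\qquad\text{whenever }D\ge D_0.
\end{equation}

Let $\tau_1$ be the first time at which $D=D_0$, or $A=1/d$, or $N\le AD^{-2}$. It is reached because $N\to0$. Before $\tau_1$ we have $s\ge AD^{-2}$, so \eqref{E:Chernoff} gives
$$1+\nu=\frac1s\sum_jj^2x_j\le D+2D^{2/3}.$$
Hence $-\dot D/(D+2D^{2/3})\le-\dot A/A$. Integration yields
\begin{equation}\label{E:AD}
Ad\le(D^{1/3}+2)^3\le8D\qquad\text{on }[0,\tau_1].
\end{equation}
As $N\le A$, each of the three stopping conditions implies $N(\tau_1)\le C/d$. The sum $y+N$ decreases, so the gain in $y$ after $\tau_1$ is at most $C/d$.

Put $h=D-D^{2/3}$, which is non-increasing in time. By \eqref{E:AD},
$$\frac1h\le\frac{1+C(Ad)^{-1/3}}{Ad}.$$
Since $\sum_jjv_j=s\le AD=-\dot A$, the selected vertices of degree at least $h$ contribute
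$$\int_0^{\tau_1}\sum_{j\ge h}v_j\dd\tau\le\int_0^{\tau_1}\frac{-\dot A}{h}\dd\tau\le\frac1d\int_1^d\frac{1+Cz^{-1/3}}{z}\dd z\le\frac{\log d+C}{d}.$$

For the remaining contributions, consider $\sum_{1\le j<h}x_j$. Its jumps are downward. Between jumps, its derivative is at most $\nu\lceil h\rceil x_{\lceil h\rceil}-\nu x_1-\sum_{j<h}v_j$. By \eqref{E:Chernoff}, \eqref{E:AD} and $\nu\le2D$,
$$p_0+\int_0^{\tau_1}\Big(\nu x_1+\sum_{j<h}v_j\Big)\dd\tau\le d^{-5}+2\int_0^{\tau_1}D^{-5}(-\dot A)\dd\tau\le d^{-5}+\frac Cd\int_1^dz^{-5}\dd z.$$
This is at most $C/d$. Adding the three contributions gives the upper bound.

\subsubsection{The lower bound}

Shearer's function $\phi(z)=(z\log z-z+1)/(z-1)^2$, extended by continuity to $[0,\infty)$, is decreasing and convex. It satisfies $\phi(0)=1$ and $(1+z)\phi=1+(z-z^2)\phi'$; see \cite{She}. Put $z=s/N$. By \eqref{E:sums},
$$\frac{\mathrm d}{\mathrm dt}\big(y+N\phi(z)\big)=\Big[1-(1+\bar r)(\phi-z\phi')-2\bar r(1+\nu)\phi'\Big]+\bar r\nu q_1(1-\phi+z\phi').$$
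Convexity gives $1-\phi+z\phi'\ge0$. So the last term is non-negative, and so is the square bracket when $\bar r=0$. When $\bar r=z$, the bracket is non-negative by Shearer's equation, because $1+\nu\ge z$ and $\phi'\le0$. The bracket is affine in $\bar r$, and $0\le\bar r\le\kappa(x)\le z$.

Hence $y+N\phi(z)$ is non-decreasing. Using convexity once more,
$$\iota(p)\ge p_0+(1-p_0)\,\phi\Big(\frac{d}{1-p_0}\Big)\ge\phi(d),$$
which is the lower bound.\qed

\end{document}
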